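\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\eL}{\mathrm{L}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
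\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}

\begin{document}

\title{Gauss sums and the modulo $\ell$ cohomology\\ of $p$-adic Deligne--Lusztig varieties for $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"owit showed that the modulo $\ell$ cohomology of the $p$-adic Deligne--Lusztig space of Coxeter type for $\GL_n$ realizes a part of Vign\'eras's modular local Langlands correspondence, provided $p>n$. He deduced this from the characteristic zero theorem of Chan and Ivanov, which has a long proof. We give a short direct proof of both statements, for every $p$. The Whittaker spaces of the cohomology turn out to be tensor products of Gauss sums, and their total dimension is one. This forces the cohomology to be an irreducible cuspidal representation in a single degree.
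\end{abstract}

\section{Introduction}

\subsection{Context and history}

Deligne and Lusztig \cite{DL76} found the representations of finite reductive groups in the cohomology of explicit varieties, and Lusztig \cite{Lus79} proposed to do the same over a local field $K$. For $G=\GL_n(K)$ and its unramified elliptic torus $T=L^\times$, the resulting space $\dot X$ was studied by Chan and Ivanov \cite{CI21a,CI21b,CI23}. They proved that its $\Ql$-cohomology realizes the local Langlands correspondence for characters of $T$ in strongly general position, when $p>n$ \cite[Theorem A]{CI23}. L\"owit transferred this to characteristic $\ell$. The terms in his statement are recalled in \S\ref{sec:notation}, \S\ref{sec:statements} and \S\ref{sec:spaces}.

\begin{theorem}[{\cite[Theorem 1.2]{Low25}}]\label{thm:lowit}
Let $p>n$, and let $\psi:T\to\Fl^\times$ be in strongly general position. Then the Weil representation $\sigma(\psi)$ is irreducible, the class $(-1)^{\cd(\psi)}[H_c^\bullet(\dot X,\Fl)_{\eL\psi}]$ is that of an irreducible supercuspidal representation of $G$, and the two match under the modular local Langlands correspondence.
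\end{theorem}

L\"owit reduces the theorem of Chan and Ivanov modulo $\ell$. He uses Rickard's complexes \cite{Ric94}, with separate arguments for finite length and for independence of the level. Most of the difficulty lies in the characteristic zero theorem, whose proof has five steps:
\begin{enumerate}
\item a Mackey formula, which gives irreducibility at finite level;
\item a harder variant of it, which compares the space with its closed Drinfeld stratum and requires $p>n$;
\item admissibility of the compactly induced representation;
\item a dimension formula, obtained in \cite{CI21b} by showing that the closed stratum is a maximal variety;
\item a comparison of formal degrees and of character values.
\end{enumerate}

Later work treats general reductive groups. Ivanov and Nie \cite{IN25} describe the cohomology, also with modular coefficients, through subgroups of Yu type, and obtain concentration in one degree for a large class of characters. Liu, Nie and Yu \cite{LNY26} prove irreducibility and supercuspidality over $\Ql$ for all $p$ by computing intertwining spaces. Both rest on a detailed analysis of affine root subgroups adapted to the character.

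\subsection{Our approach and results}

We prove Theorem \ref{thm:lowit} without using any of these results, and in a stronger form.

\begin{theorem}[Theorem \ref{thm:main}]
Theorem \ref{thm:lowit} holds for every $p$. Moreover, $H^j_c(\dot X,\Fl)_{\eL\psi}$ vanishes for $j\neq\cd(\psi)$.
\end{theorem}

The idea is to look at the cohomology only through the unitriangular subgroup $N\subset G$. Every nonzero representation of $G$ has a nonzero Whittaker space, if degenerate characters of $N$ are allowed. So a representation whose Whittaker spaces have total dimension one is irreducible.

These spaces are easy to compute. In the coordinates of the big Bruhat cell, the equations of the truncated space $\dot X_h$ separate. For characters $\theta$ of $T$ and $\chi=(\chi_1,\dots,\chi_{n-1})$ of the finite unitriangular group $N_h$, this gives
\[
\big(\RG_c(\dot X_h,\Lambda)_{\eL\theta}\big)_{N_h,\chi}\;\cong\;\bigotimes_{i=1}^{n-1}\cG\big(\theta/(\theta\circ F^{-i}),\chi_i\big),
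\]
where $F$ is the Frobenius and $\cG(\eta,\chi)$ is the cohomological version of a Gauss sum. It is one-dimensional if $\eta$ and $\chi$ have the same level, and zero otherwise. Irreducibility, cuspidality and the cohomological degree follow together, for $\Lambda=\Ql$ and $\Lambda=\Fl$ alike. This replaces steps 1--4 and the formal degrees in step 5. Since there is only one degree, reduction modulo $\ell$ needs nothing beyond universal coefficients.

Besides standard \'etale cohomology, including the Deligne--Lusztig fixed point formula, we quote two theorems about the Langlands correspondence: Henniart's character formula and Vign\'eras's construction of the modular correspondence. Neither involves $\dot X$, and the earlier proof relies on both.

\subsection{Origins of the method}

At level $h=1$, Lusztig \cite[\S2]{Lus76} showed that the unipotent quotient of a Coxeter variety is a torus. Bonnaf\'e--Rouquier \cite{BR06} and Dudas \cite{Dud09} used such quotients to compute the Gelfand--Graev part of the cohomology. At higher level, unipotent quotients serve to prove cuspidality in \cite{CI23} and \cite{INT24}. What we add is the evaluation at all characters of $N$ at every level, and its use to prove irreducibility of the representation of $G$.

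The other ingredients are known, and we include their short proofs. Lemma \ref{lem:whittaker} belongs to the theory of derivatives of Gelfand--Kazhdan and Bernstein--Zelevinsky; see \cite{BZ77} and \cite[III.1]{Vig96}. Proposition \ref{prop:gauss} is the classical computation of the absolute value of a Gauss sum, written in the language of \cite{Del77}. Lemma \ref{lem:trace} and Corollary \ref{cor:recognition} follow Henniart \cite{Hen92}, as presented in \cite{BW13}. The trace computed in Proposition \ref{prop:char0} is a case of \cite[Theorem 11.2]{CI21a}.

\subsection{Structure of this article}

In \S\ref{sec:reps} we give the irreducibility criterion, and in \S\ref{sec:llc} we collect what is needed about the Langlands correspondence. Gauss sums are computed in \S\ref{sec:gauss}. The Deligne--Lusztig spaces enter in \S\ref{sec:dl}, which ends with the main result.

\subsection{Notation}\label{sec:notation}

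Let $K$ be a non-archimedean local field with integers $\cO_K$, uniformizer $\varpi$ and residue field $\F_q$ of characteristic $p$. Let $\breve K$ be its completed maximal unramified extension, with Frobenius $F$. Let $L\subset\breve K$ have degree $n$ over $K$, and put $\Gamma=\Gal(L/K)$. We take $n\geq2$, since for $n=1$ the theorem is local class field theory. We write
\[
G=\GL_n(K),\qquad G_{\cO}=\GL_n(\cO_K),\qquad G_h=\GL_n(\cO_K/\varpi^h),\qquad J=K^\times G_{\cO}.
\]
The \emph{lower} unitriangular subgroups of the first three groups are $N$, $N_{\cO}$ and $N_h$. For $h\geq 1$ we also write
\[
T=L^\times,\qquad T^0=\cO_L^\times,\qquad T^h=1+\varpi^h\cO_L,\qquad T_h=T^0/T^h .
\]

The coefficient field $\Lambda$ is $\Ql$ or $\Fl$, where $\ell\neq p$. Representations and characters are smooth. If a group $A$ acts on $V$ and $\chi$ is a character of $A$, then $V_{A,\chi}$ is the largest quotient of $V$ on which $A$ acts by $\chi$.

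The \emph{level} $\lvl(\theta)$ of a character $\theta$ of $T$ is the least $a\geq0$ with $\theta(T^a)=1$. The level of a character $\chi$ of $\cO_K$ is the least $b\geq0$ with $\chi(\varpi^b\cO_K)=1$. We say that $\theta$ is in \emph{general position} if its stabilizer in $\Gamma$ is trivial, and in \emph{strongly general position} if the same holds for $\theta|_{T^1}$.

\section{Whittaker spaces of smooth representations}\label{sec:reps}

\subsection{A criterion for irreducibility}

Fix a nontrivial character $\tau:K\to\Lambda^\times$. For a subset $S$ of $\Delta=\{1,\dots,n-1\}$ and a representation $V$ of $N$, put
\[
\chi_S(u)=\prod_{i\in S}\tau(u_{i+1,i}),\qquad \Wh_S(V)=V_{N,\chi_S}.
\]
The functors $\Wh_S$ are exact, because $N$ is an increasing union of pro-$p$ groups.

\begin{lemma}\label{lem:whittaker}
Let $V$ be a representation of $G$ over $\Lambda$.
\begin{itemize}
\item[(i)] If $V\neq0$, then $\Wh_S(V)\neq0$ for some $S$.
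\item[(ii)] If $\dim\Wh_\Delta(V)=1$ and $\Wh_S(V)=0$ for $S\neq\Delta$, then $V$ is irreducible and cuspidal.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) for representations of the group $P_n\supseteq N$ of invertible matrices with last column $(0,\dots,0,1)^t$, by induction starting from $P_1=1$. Write $P_n=\GL_{n-1}(K)\ltimes Q$, where $Q\cong K^{n-1}$ is the last row of $N$. Exhaust $Q$ by compact open subgroups $Q_1\subset Q_2\subset\cdots$, and take $0\neq v\in V$. For each $k$, the vector $v$ is a finite sum of eigenvectors of $Q_k$. So we can choose characters $\xi_k$ of $Q_k$, each extending the previous one, such that the $\xi_k$-component of $v$ is nonzero. They define a character $\xi$ of $Q$, and $v$ survives in $V_{Q,\xi}=\varinjlim V_{Q_k,\xi_k}$.

The group $\GL_{n-1}(K)$ is transitive on the nontrivial characters of $Q$. Hence we may assume that $\xi$ is either trivial or $u\mapsto\tau(u_{n,n-1})$. Both are fixed by $P_{n-1}$, and we apply the induction hypothesis to its representation $V_{Q,\xi}$.

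In (ii), irreducibility follows from (i) and exactness. Suppose that the Jacquet module of $V$ for the lower parabolic subgroup with Levi factor $\GL_r\times\GL_{n-r}$ is nonzero. Applying (i) to the two factors in turn gives $\Wh_S(V)\neq0$ for some $S$ with $r\notin S$, a contradiction.
\end{proof}

\subsection{Compact induction}

Let $H$ be a representation of $J$, so that $\cInd_J^GH=\bigoplus_{gJ\in G/J}gH$. By the Iwasawa decomposition, $N\backslash G/J$ is represented by the matrices $\diag(1,\varpi^{k_1},\varpi^{k_1+k_2},\dots)$ with $k\in\Z^{n-1}$. They normalize $N$, and $N\cap J=N_{\cO}$. Therefore
\begin{equation}\label{eq:iwasawa}
\Wh_S(\cInd_J^GH)\cong\bigoplus_{k\in\Z^{n-1}}H_{N_{\cO},\chi_{S,k}},\qquad \chi_{S,k}(u)=\prod_{i\in S}\tau(\varpi^{k_i}u_{i+1,i}).
\end{equation}

\begin{lemma}\label{lem:trace}
Let $H$ be finite-dimensional over $\Ql$, with $\pi=\cInd_J^GH$ irreducible. If $g\in G_{\cO}$ acts irreducibly on $\F_q^n$, then the character of $\pi$ takes the value $\tr(g\mid H)$ at $g$.
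\end{lemma}

\begin{proof}
This value is the trace of the average of $\pi(g')$ over all $g'\equiv g \pmod{\varpi^m}$, for large $m$. So it suffices to show that such a $g'$ fixes only the trivial coset in $G/J$, which is the set of homothety classes of lattices in $K^n$. As $\det g'$ is a unit, a fixed class consists of $g'$-stable lattices. Choose one contained in $\cO_K^n$ but not in $\varpi\cO_K^n$. Its image in $\F_q^n$ is nonzero and $g$-stable, so the lattice is $\cO_K^n$ by Nakayama's lemma.
\end{proof}

\section{Local Langlands correspondence}\label{sec:llc}

\subsection{The theorems of Henniart and Vign\'eras}\label{sec:statements}

For both coefficient fields, $\LL$ denotes the Langlands bijection from irreducible $n$-dimensional representations of the Weil group $\W_K$ to irreducible supercuspidal representations of $G$. It commutes with twists by characters. Over $\Ql$, cuspidal and supercuspidal mean the same.

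Let $\mu$ be the unramified character of $T$ with $\mu(\varpi)=(-1)^{n-1}$. Viewing characters of $T$ as characters of $\W_L$, put
\[
\sigma(\theta)=\Ind_{\W_L}^{\W_K}(\mu\theta).
\]
Under $\W_L$ this is a sum of lines with characters $\mu\cdot(\theta\circ\gamma)$, $\gamma\in\Gamma$, and $\W_K$ permutes the lines transitively. If $\theta$ is in general position, these characters are distinct, so $\sigma(\theta)$ is irreducible.

Fix a column vector $v_0\in\cO_L^n$ whose entries form an $\cO_K$-basis of $\cO_L$. Define an embedding $\iota:T^0\to G_{\cO}$ by $\iota(x)v_0=xv_0$. An element $x\in T^0$ is \emph{very regular} if its residue $\bar x$ generates the field $\F_{q^n}$ over $\F_q$. In that case $\iota(x)$ acts irreducibly on $\F_q^n$.

\begin{theorem}[{Henniart \cite[1.5, 3.14]{Hen92}; see \cite[Theorem 1.3]{BW13}}]\label{thm:henniart}
Let $\theta:T\to\Ql^\times$ be in general position. Then $\pi=\LL(\sigma(\theta))$ has central character $\theta|_{K^\times}$, and there is a sign $c$ such that
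\begin{equation}\label{eq:henniart}
\tr\pi(\iota(x))=c\sum_{\gamma\in\Gamma}\theta(\gamma x)\qquad\text{for all very regular }x.
\end{equation}
\end{theorem}

A \emph{lattice} in a $\Ql$-representation is a stable $\Zl$-submodule spanned by a basis. For an irreducible representation of $G$ or $\W_K$ which has a lattice, the \emph{reduction} $r_\ell$ is obtained by tensoring a lattice with $\Fl$ and semisimplifying. The modular correspondence is defined by the next theorem.

\begin{theorem}[Vign\'eras \cite{Vig01}]\label{thm:vigneras}
Let $\rho$ be an irreducible $n$-dimensional $\Ql$-representation of $\W_K$ which has a lattice, and suppose that $r_\ell(\rho)$ is irreducible. Then $\LL(\rho)$ has a lattice, its reduction is irreducible and supercuspidal, and $r_\ell(\LL(\rho))=\LL(r_\ell(\rho))$.
\end{theorem}

\subsection{Recognizing a representation by its traces}

\begin{corollary}\label{cor:recognition}
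Let $\theta:T\to\Ql^\times$ be in strongly general position. Let $\pi$ be an irreducible cuspidal representation of $G$ which is compactly induced from $J$, has central character $\theta|_{K^\times}$, and satisfies \eqref{eq:henniart} for some sign $c$. Then $\pi\cong\LL(\sigma(\theta))$.
\end{corollary}

\begin{proof}
Let $\varepsilon$ be an unramified character of $K^\times$ of order $n$. Since $\varepsilon\circ\det$ is trivial on $J$, twisting by $\varepsilon$ fixes $\pi$, and hence its parameter. By Clifford theory, $\pi=\LL(\sigma(\theta'))$ for some $\theta'$ in general position. Theorem \ref{thm:henniart} gives $\theta=\theta'$ on $K^\times$, and a sign $c'$ with
\[
c\sum_\gamma\theta(\gamma x)\,\theta(\gamma y)=c'\sum_\gamma\theta'(\gamma x)\,\theta'(\gamma y)
\]
for all very regular $x$ and all $y\in T^1$. The left side involves $n$ distinct characters of $y$. By linear independence, the right side involves the same ones, each once. So after replacing $\theta'$ by a $\Gamma$-conjugate, we have $\theta=\theta'$ on $T^1$, and $c\theta(x)=c'\theta'(x)$ for all very regular $x$.

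Choose $x$ so that $\bar x$ generates $\F_{q^n}^\times$. Then $x^2$ is also very regular, as $\bar x^2$ has order at least $(q^n-1)/2>q^{n/2}-1$. Dividing the equalities for $x^2$ and $x$ gives $\theta(x)=\theta'(x)$. Since $x$, $T^1$ and $K^\times$ generate $T$, we get $\theta=\theta'$.
\end{proof}

\section{Gauss sums in \'etale cohomology}\label{sec:gauss}

\subsection{Conventions}

Our varieties are perfections of quasi-projective $\overline{\F}_q$-schemes, and we describe them by their points. Perfection does not affect \'etale cohomology \cite[Appendix A]{Zhu17}.

Let $f:Y\to Y/A$ be a torsor under a finite group $A$. A character $\chi$ of $A$ gives a local system $\Lambda_\chi=(f_*\Lambda)_{A,\chi}$ of rank one on $Y/A$. As $f_*\Lambda$ is locally free over $\Lambda[A]$, the projection formula gives
\begin{equation}\label{eq:isotypic}
\RG_c(Y,\Lambda)_{\eL\chi}:=\chi\otimes^{\eL}_{\Lambda[A]}\RG_c(Y,\Lambda)\cong\RG_c(Y/A,\Lambda_\chi).
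\end{equation}

Let $R=R_h$ be the ring variety $\cO_{\breve K}/\varpi^h$. Teichm\"uller expansions $\sum[x_i]\varpi^i$ identify it with $\mathbb A^h$. We apply the construction above to the Lang torsors $x\mapsto F(x)-x$ over $R$ and $y\mapsto F^n(y)/y$ over $R^\times$. In this way a character $\chi$ of $\cO_K/\varpi^h$ gives a sheaf $\cL_\chi$ on $R$, and a character $\eta$ of $T_h$ gives a sheaf $\cK_\eta$ on $R^\times$.

We write pullbacks of sheaves as substitutions. The formal properties of Lang torsors \cite[\S1]{Del77} give
\begin{gather*}
\cL_\chi(x+x')\cong\cL_\chi(x)\otimes\cL_\chi(x'),\qquad \cK_\eta(yy')\cong\cK_\eta(y)\otimes\cK_\eta(y'),\\
\cK_\eta\otimes\cK_{\eta'}\cong\cK_{\eta\eta'},\qquad \cK_\eta(Fy)\cong\cK_{\eta\circ F}(y).
\end{gather*}
The first line says that both sheaves are \emph{multiplicative}. The Lang covering of a connected group is connected. So either sheaf is constant on a connected $F$-stable subgroup exactly when its character is trivial on the rational points of that subgroup.

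\subsection{The computation}

\begin{lemma}\label{lem:orthogonality}
Let $\cF$ be a nonconstant multiplicative local system of rank one on a connected algebraic group $B$. Then $\RG_c(B,\cF)=0$.
\end{lemma}

\begin{proof}
Take the $j$-th direct image with compact support of $\cF(xy)\cong\cF(x)\otimes\cF(y)$ along $(x,y)\mapsto x$. The left side gives a constant sheaf, by the change of variable $y\mapsto x^{-1}y$. The right side gives $\cF\otimes H_c^j(B,\cF)$, which is constant only if it is zero.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $\eta$ be a character of $T_h$ of level $a\geq1$, and $\chi$ a character of $\cO_K/\varpi^h$ of level $b\geq0$. The complex
\[
\cG(\eta,\chi):=\RG_c(R^\times,\cK_\eta\otimes\cL_\chi)
\]
is zero if $a\neq b$. If $a=b$, its cohomology is one-dimensional and lies in degree $2h-a$.
\end{proposition}

\begin{proof}
Put $m=\max(a,b)$. The sheaf is pulled back along $R_h^\times\cong R_m^\times\times\mathbb A^{h-m}\to R_m^\times$, which raises degrees by $2(h-m)$. So we may assume $h=m$. Consider the connected groups
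\[
I=\varpi^{h-1}R,\qquad B=R^\times\cap(1+I).
\]
Then $\cK_\eta|_B$ is nonconstant exactly when $a=h$, and $\cL_\chi|_I$ is nonconstant exactly when $b=h$.

Suppose $b<a$. On each coset $zB\subseteq z+I$, the sheaf $\cL_\chi$ is constant and $\cK_\eta$ is a translate of $\cK_\eta|_B$. By Lemma \ref{lem:orthogonality}, the fibers of $R^\times\to R^\times/B$ have no cohomology, so $\cG(\eta,\chi)=0$. If $a<b$, then $h\geq2$ and $zB=z+I$, and the same argument applies with the two sheaves exchanged.

Now let $a=b=h$. The K\"unneth formula and the substitution $(z,w)=(tw,w)$ give
\[
\cG(\eta,\chi)\otimes\cG(\eta^{-1},\chi^{-1})\cong\RG_c(R^\times\times R^\times,\cF),\qquad \cF=\cK_\eta(t)\otimes\cL_\chi((t-1)w).
\]
The sheaf $\cF$ is defined on all of $R^\times\times R$. Fix $t$ and $j\in\{0,1\}$ with $(t-1)\varpi^j\neq0$. Then $(t-1)w_0=\varpi^{h-1}$ for some $w_0\in\varpi^jR$, so multiplication by $t-1$ maps the line $\{[s]w_0\}$ isomorphically onto $I$. Thus the multiplicative sheaf $\cL_\chi((t-1)w)$ on $\varpi^jR$ is nonconstant, and has no cohomology. Discarding these fibers, we find
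\begin{align*}
\RG_c(R^\times\times R,\cF)&\cong\RG_c(\{1\}\times R,\Lambda)\cong\Lambda[-2h],\\
\RG_c(R^\times\times\varpi R,\cF)&\cong\RG_c(B\times\varpi R,\cK_\eta(t))=0.
\end{align*}
Since $R^\times=R\setminus\varpi R$, it follows that $\cG(\eta,\chi)\otimes\cG(\eta^{-1},\chi^{-1})\cong\Lambda[-2h]$. So both factors are one-dimensional, in degrees adding up to $2h$. Both degrees are at least $h$, because $R^\times$ is smooth and affine of dimension $h$. Hence both equal $h$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic Deligne--Lusztig spaces and their cohomology}\label{sec:dl}

\subsection{The spaces and their isotypic parts}\label{sec:spaces}

Let $U\subset\GL_n(R)$ be the upper unitriangular subgroup, and let $\dot w$ be the permutation matrix $e_1\mapsto e_2\mapsto\cdots\mapsto e_n\mapsto e_1$. The truncated Deligne--Lusztig space is
\[
\dot X_h=\{gU\in\GL_n(R)/U \mid g^{-1}F(g)\in U\dot wU\}.
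\]
The group $G_h$ acts on the left, and $t\in T_h$ acts on the right through $\diag(t,Ft,\dots,F^{n-1}t)$. Other Coxeter elements and lifts give isomorphic spaces, by cyclic shifts and Lang's theorem; see \cite{Iva23} and \cite[Corollary 4.1.4]{DI20}.

We recall the usual description by vectors \cite{CI21a}. Row and column operations show that
\begin{equation}\label{eq:cell}
U\dot wU=\{m\mid m_{j+1,j}=1,\ \ m_{ij}=0\text{ for }i>j+1,\ \ \det m=(-1)^{n-1}\}.
\end{equation}
For $m=g^{-1}F(g)$, the first two conditions say that the columns of $g$ satisfy $F(g_j)\equiv g_{j+1}$ modulo $g_1,\dots,g_j$. Equivalently, $gU=g_vU$, where $v=g_1$ and $g_v=(v\,|\,Fv\,|\cdots|\,F^{n-1}v)$. Hence
\begin{equation}\label{eq:vectors}
\dot X_h=\{v\in R^n\mid \det g_v\in R^\times,\ \ F(\det g_v)=(-1)^{n-1}\det g_v\}.
\end{equation}
Here $G_h$ acts linearly, and $T_h$ acts freely by scalars. We put $X_h=\dot X_h/T_h$.

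\begin{construction}
Let $\theta:T\to\Lambda^\times$ be in general position, and fix any $h\geq\lvl(\theta)$. Put
\[
H^j_\theta=H^j\big(\RG_c(\dot X_h,\Lambda)_{\eL\theta}\big)=H_c^j(X_h,\Lambda_\theta).
\]
This is a representation of $G_{\cO}$ on which the scalars $\cO_K^\times$ act by $\theta$. Extend it to $J$ by letting $K^\times$ act by $\theta$. As in \cite{CI23,Low25}, the cohomology of the whole space $\dot X$ is defined by
\[
H_c^j(\dot X,\Lambda)_{\eL\theta}=\cInd_J^GH^j_\theta ,
\]
and $[H_c^\bullet(\dot X,\Lambda)_{\eL\theta}]$ is the alternating sum of these representations. Finally, for $i\in\Delta$ put
\[
\eta_i=\theta/(\theta\circ F^{-i}),\qquad a_i=\lvl(\eta_i),\qquad \cd(\theta)=\sum_{i\in\Delta}(2h-a_i).
\]
We have $1\leq a_i\leq h$, since $\eta_i\neq1$ and $\eta_i(\varpi)=1$.
\end{construction}

\begin{remark}
For $\theta$ in strongly general position, $\cd(\theta)$ is the integer used in \cite{Low25}. That integer is taken from \cite[\S6.1]{CI21b}, after lifting the character to $\Ql$ if necessary. Let the Howe factorization have fields $L_t$ of degrees $m_1<\dots<m_d=n$ over $K$, and levels $h_1>\dots>h_d$. The integer is then
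\[
n(h-h_1)+h(n-2)+h_d+\sum_{t=1}^{d-1}\frac n{m_t}(h_t-h_{t+1}).
\]
Put $L_0=K$ and $m_0=1$. The character $\theta/(\theta\circ\gamma)$ has level $h_t$ when $\gamma$ fixes $L_{t-1}$ but not $L_t$. So exactly $n/m_{t-1}-n/m_t$ of the $a_i$ equal $h_t$, and summation by parts shows that the two expressions agree.
\end{remark}

\subsection{Whittaker spaces and irreducibility}

\begin{proposition}\label{prop:product}
Let $\chi(u)=\prod_{i\in\Delta}\chi_i(u_{i+1,i})$, where the $\chi_i$ are characters of $\cO_K/\varpi^h$. Then
\[
(H^j_\theta)_{N_h,\chi}\cong H^j\Big(\bigotimes_{i\in\Delta}\cG(\eta_i,\chi_i)\Big).
\]
\end{proposition}

\begin{proof}
A Moore determinant $\det(x_i^{q^{j-1}})$ is nonzero if and only if the $x_i$ are linearly independent over $\F_q$. So for $v\in\dot X_h$, the entries of $v$ modulo $\varpi$ are independent, and all leading principal minors of $g_v$ are units. Thus $\dot X_h$ lies in the big cell. Each of its points is uniquely of the form $gU$ with $g=u\cdot\diag(y_1,\dots,y_n)$, where $u$ is lower unitriangular and $y_i\in R^\times$.

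For such $g$, the matrix $g^{-1}F(g)$ is lower triangular. By \eqref{eq:cell}, it lies in $U\dot wU$ if and only if
\begin{equation}\label{eq:lang1}
u^{-1}F(u)=1+\sum_{i\in\Delta}z_iE_{i+1,i},\qquad\text{where } z_i:=y_{i+1}/F(y_i),
\end{equation}
and $\prod_{i=1}^nF(y_i)/y_i=(-1)^{n-1}$. Here the $E_{ij}$ are the matrix units. Use $y_1,z_1,\dots,z_{n-1}$ as coordinates on $(R^\times)^n$. The last product equals $F(y_n)/(y_1\prod z_i)$, and $F(y_n)=F^n(y_1)\prod F^{n-i}(z_i)$. So the second condition becomes
\begin{equation}\label{eq:lang2}
F^n(y_1)/y_1=(-1)^{n-1}\prod_{i\in\Delta}z_i/F^{n-i}(z_i).
\end{equation}

The group $N_h$ acts by left multiplication on $u$, and $T_h$ by multiplication on $y_1$. Both fix $z$. Hence \eqref{eq:lang1} and \eqref{eq:lang2} present $z:\dot X_h\to(R^\times)^{n-1}$ as an $N_h\times T_h$-torsor, pulled back from a product of two Lang torsors. The subdiagonal entries of \eqref{eq:lang1} read $F(u_{i+1,i})-u_{i+1,i}=z_i$. So the local system attached to the character $\chi\boxtimes\theta$ is
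\[
\bigotimes_{i}\cL_{\chi_i}(z_i)\otimes\cK_\theta\Big((-1)^{n-1}\prod_iz_i/F^{n-i}(z_i)\Big)\cong\bigotimes_i\big(\cK_{\eta_i}\otimes\cL_{\chi_i}\big)(z_i).
\]
The functor $(-)_{N_h,\chi}$ is exact, as $N_h$ is a $p$-group. The claim now follows from \eqref{eq:isotypic} and the K\"unneth formula.
\end{proof}

\begin{theorem}\label{thm:irreducible}
Let $\theta:T\to\Lambda^\times$ be in general position. Then $H^j_\theta=0$ for $j\neq\cd(\theta)$, and
\[
M(\theta):=H_c^{\cd(\theta)}(\dot X,\Lambda)_{\eL\theta}
\]
is an irreducible cuspidal representation of $G$.
\end{theorem}

\begin{proof}
We compute $\Wh_S(\cInd_J^GH^j_\theta)$ by \eqref{eq:iwasawa}. The summand indexed by $k$ is zero unless $\chi_{S,k}$ factors through $N_h$. By Propositions \ref{prop:product} and \ref{prop:gauss}, it is nonzero exactly when $j=\cd(\theta)$ and the $i$-th component of $\chi_{S,k}$ has level $a_i$ for every $i$. In that case it is one-dimensional. Since all $a_i\geq1$, the condition on levels forces $S=\Delta$, and then holds for exactly one $k$. Now apply Lemma \ref{lem:whittaker}: part (i) for $j\neq\cd(\theta)$, and part (ii) for $j=\cd(\theta)$.
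\end{proof}

\subsection{Characteristic zero coefficients}

\begin{proposition}\label{prop:char0}
If $\theta:T\to\Ql^\times$ is in strongly general position, then $M(\theta)\cong\LL(\sigma(\theta))$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:irreducible} and Corollary \ref{cor:recognition}, it remains to check \eqref{eq:henniart}. Let $x$ be very regular. For $t\in T_h$, let $\nu(t)$ be the alternating trace on $H_c^\bullet(\dot X_h,\Ql)$ of the automorphism $\alpha_t:v\mapsto t^{-1}\iota(x)v$. Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:average}
(-1)^{\cd(\theta)}\tr M(\theta)(\iota(x))=\sum_j(-1)^j\tr\big(\iota(x)\mid H^j_\theta\big)=\frac1{|T_h|}\sum_{t\in T_h}\theta(t)\,\nu(t).
\end{equation}
By \cite[Theorem 3.2]{DL76}, the alternating trace of an automorphism of finite order does not change when we restrict to the fixed locus of its prime-to-$p$ part.

The vectors $\gamma v_0$, $\gamma\in\Gamma$, form a basis of $R^n$ by Moore's criterion. In this basis $\alpha_t$ is diagonal with entries $\gamma(x)/t$, and its prime-to-$p$ part has the Teichm\"uller entries $[\gamma(\bar x)/\bar t\,]$. These are distinct modulo $\varpi$. So the fixed locus in $\dot X_h$ is empty unless $\bar t=\gamma(\bar x)$ for some $\gamma$, in which case it is $\dot X_h\cap R\cdot\gamma v_0$.

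Since $F^nv_0=v_0$, the vector $\gamma v_0$ satisfies \eqref{eq:vectors}. Multiplying it by $\lambda\in R$ multiplies the determinant by $\lambda F(\lambda)\cdots F^{n-1}(\lambda)$. So the multiple lies in $\dot X_h$ exactly when $\lambda$ is a unit fixed by $F^n$. The fixed locus is therefore the finite set $T_h\cdot\gamma v_0$, on which $\alpha_t$ is multiplication by $\gamma(x)/t$.

Hence $\nu(t)=|T_h|$ if $t$ is the image of one of the $\gamma(x)$, and $\nu(t)=0$ otherwise. So \eqref{eq:average} equals $\sum_\gamma\theta(\gamma x)$, as required.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $p$ be arbitrary, let $\psi:T\to\Fl^\times$ be in strongly general position, and let $h\geq\lvl(\psi)$. Then:
\begin{itemize}
\item[(1)] $\sigma(\psi)$ is irreducible;
\item[(2)] $H_c^j(\dot X,\Fl)_{\eL\psi}=0$ for $j\neq\cd(\psi)$, so that $(-1)^{\cd(\psi)}[H_c^\bullet(\dot X,\Fl)_{\eL\psi}]=[M(\psi)]$, and $M(\psi)$ is irreducible and supercuspidal;
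\item[(3)] $M(\psi)\cong\LL(\sigma(\psi))$. In particular, $M(\psi)$ does not depend on $h$.
\end{itemize}
\end{theorem}

\begin{proof}
We saw (1) in \S\ref{sec:statements}. Theorem \ref{thm:irreducible} gives (2), except for supercuspidality.

Let $\theta$ be the Teichm\"uller lift of $\psi$. It has the same kernel as $\psi$, and likewise $\theta/(\theta\circ\gamma)$ has the same kernel as $\psi/(\psi\circ\gamma)$. So $\theta$ is in strongly general position, and $\cd(\theta)=\cd(\psi)=:d$. As $\psi$ has finite image, $\theta$ takes values in the integers $\mathfrak o$ of a finite extension of $\mathbb Q_\ell$. Let $\mathfrak m$ be the maximal ideal of $\mathfrak o$.

The $\mathfrak o$-modules $C^j=H_c^j(X_h,\mathfrak o_\theta)$ are finitely generated, and fit into $G_h$-equivariant exact sequences
\[
0\to C^j/\mathfrak mC^j\to H_c^j\big(X_h,(\mathfrak o/\mathfrak m)_\psi\big)\to C^{j+1}[\mathfrak m]\to0 .
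\]
The middle term vanishes for $j\neq d$, by Theorem \ref{thm:irreducible}. So $C^j=0$ for $j\neq d$, by Nakayama's lemma. Taking $j=d-1$ and $j=d$, we see that $C^d$ is free and that $C^d\otimes_{\mathfrak o}\Fl\cong H^d_\psi$. Also $C^d\otimes_{\mathfrak o}\Ql=H^d_\theta$. Let $K^\times$ act on $C^d$ by $\theta$. Then
\[
\cInd_J^G(C^d\otimes_{\mathfrak o}\Zl)=\bigoplus_{gJ\in G/J}g\,(C^d\otimes_{\mathfrak o}\Zl)
\]
is a lattice in $M(\theta)$ with reduction $M(\psi)$. In the same way, inducing the $\Zl$-valued character $\mu\theta$ gives a lattice in $\sigma(\theta)$ with reduction $\sigma(\psi)$.

By (1), Theorem \ref{thm:vigneras} applies to $\sigma(\theta)$. Together with Proposition \ref{prop:char0}, it shows that
\[
M(\psi)\cong r_\ell(M(\theta))\cong r_\ell\big(\LL(\sigma(\theta))\big)\cong\LL(\sigma(\psi)),
\]
and that this representation is supercuspidal.
\end{proof}

\end{document}
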